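\documentclass[prd,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\allowdisplaybreaks

\begin{document}
\title{Long-Range Entanglement Harvesting across a Quench Pulse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quench from a Minkowski to a Rindler Hamiltonian has been proposed as a cold-atom simulation of the Unruh effect. In a scalar continuum model, Lopez-Raven, Mann and Louko found numerically that the energy pulse emitted by the quench slightly raises the correlations harvested by two Unruh-DeWitt detectors. We prove this increase, at all times and in an explicit range of detector parameters. We then show that the effect need not be small. Spacelike separated detectors that operate while the pulse is midway between them can harvest a concurrence that stays positive as their separation tends to infinity, whereas their Rindler counterparts harvest none. Finally we treat the fermionic lattice itself, at any fixed odd width and without expanding in the coupling. Two quantum dots, each attached to two sites for a time $T$, reach a Bell state with infidelity $O(T^{-2})$, uniformly in their separation. Run after the pulse has passed, the same protocol leaves them almost maximally mixed.
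\end{abstract}

\maketitle

\section{Introduction}

Spacelike separated regions are entangled in the vacuum of a quantum field \cite{SW}, and local probes can acquire some of this entanglement without communicating \cite{Valentini,Reznik,Pozas}. Harvesting of this kind is possible at any distance \cite{RRS}, but the yield is usually tiny and falls rapidly as the probes are moved apart.

Recent work has sharpened this picture. The negativity between two intervals of a massless scalar in $1+1$ dimensions is now known exactly, and it decays exponentially with their separation \cite{Arias,Pye}. Numerical optimisation of the switching gains orders of magnitude within perturbation theory \cite{Morote}, and analytic results are available in spacetimes of constant curvature \cite{Bhattacharya}. As noted in \cite{Xu}, the standard continuum protocols have no known regime of unit concurrence.

Analogue systems offer more control. Rodr\'iguez-Laguna \textit{et al.}\ \cite{RL} and Kosior \textit{et al.}\ \cite{Kosior} proposed to prepare lattice fermions in a Dirac vacuum and then abruptly make the hopping proportional to the distance from a chosen line, which simulates the Rindler metric. Wave packets and entanglement entropy in lattices of this type were studied in \cite{Morice,KH}. Louko \cite{Louko} introduced a scalar continuum model of the quench and found that it emits pulses of negative energy. In that model, Lopez-Raven, Mann and Louko \cite{LML} computed numerically the concurrence and mutual information harvested by two nearby detectors. Their results resemble those in Rindler spacetime, with a small rise when a pulse passes. They left open whether quantum dots can harvest entanglement from the actual lattice, which is discrete, fermionic and $(2+1)$-dimensional.

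Here we obtain three results, all analytically.
\begin{enumerate}
\item For the detectors of \cite{LML}, in explicit parameter ranges, the pulse raises both measures of correlation at all times. The gain in concurrence is bounded below in terms of the energy density of the pulse (Theorems \ref{th:gain} and \ref{th:info}).
\item Detectors on the same side of the would-be horizon, but on opposite sides of the pulse, can harvest a concurrence with a positive limit at infinite separation. This is possible for every interaction time. The Rindler concurrence is exactly zero at large separation (Theorem \ref{th:range}).
\item On the lattice, the same arrangement gives two quantum dots a concurrence arbitrarily close to one (Theorem~\ref{th:lattice}).
\end{enumerate}

The mechanism behind the last two results has well-known relatives. Detectors in opposite Rindler wedges become entangled by coupling to partner modes \cite{Reznik}, whose role in harvesting is examined in \cite{Osawa}, and the correlations between complementary wedges are maximal \cite{SW}. Pairs of quanta also carry correlations far from a quench \cite{CC} or an acoustic horizon \cite{Balbinot}. We use the fact that the present quench lets one partner cross to the side of the other, where two local detectors can collect the pair.

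Section \ref{sec:quench} recalls the spacetime and the lattice. Section \ref{sec:ingredients} gives the detector matrix elements, and Section \ref{sec:setup} specifies the configurations. The results are in Section \ref{sec:results} and our conclusions in Section \ref{sec:conclusions}. Appendix \ref{app} contains the estimates of the lattice dynamics.

\section{The Quench Spacetime and Lattice}\label{sec:quench}

The spacetime of \cite{Louko} is flat before the quench at $\eta=0$. For $\eta>0$ its metric is
\begin{equation}
\dd s^2=-(\chi^2+b^2)\dd\eta^2+\dd\chi^2=b^2\cosh^2\! y\,(-\dd\eta^2+\dd y^2),\qquad \chi=b\sinh y,
\end{equation}
with $b>0$. A massless scalar $\phi$ that starts in the Minkowski vacuum has $T_{\eta\eta}=(8\pi)^{-1}\sech^2y-\mathcal P(\eta,y)$, where
\begin{equation}
\mathcal P(\eta,y)=\frac{\sech^2(\eta-y)+\sech^2(\eta+y)}{16\pi}
\end{equation}
describes the two pulses.

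The corresponding lattice is the $\pi$-flux square lattice on a cylinder, with sites $(n,l)\in\mathbb Z\times\mathbb Z_W$. We take $W$ odd, and $W=1$ gives a chain. After the quench the one-particle Hamiltonian is $\ii\sA$, where
\begin{equation}\label{eq:A}
(\sA\psi)_{n,l}=-\tfrac12\big(J_{n+1/2}\psi_{n+1,l}-J_{n-1/2}\psi_{n-1,l}\big)-\tfrac12(-1)^nJ_n\big(\psi_{n,l+1}-\psi_{n,l-1}\big),\qquad J_x=\sqrt{x^2+b^2}.
\end{equation}
Here $\eta$ is laboratory time. On the lattice we also allow $b=0$. The hopping is then the unsigned distance of the link from the horizon, which discretises the Rindler Hamiltonian of \cite{RL}. At each transverse momentum $\ii\sA$ is a Jacobi matrix with $\sum1/J_{n+1/2}=\infty$ at both ends, so it is essentially self-adjoint by Carleman's criterion \cite{Teschl}.

Before the quench all hoppings equal one. We call that generator $\sA_0$. The initial state fills the negative spectrum of $\ii\sA_0$, and we write $\sP$ for the projector onto the filled modes. Both generators preserve the \emph{chain sector} $\psi_{n,l}=\psi_n/\sqrt W$ and its orthogonal complement. In the chain sector the initial dispersion relation is $\sin k$, and integration over $-\pi<k<0$ gives
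\begin{equation}\label{eq:P}
\sP=\tfrac12(1-\ii\sH),\qquad \sH_{nn'}=\begin{cases}\dfrac{2}{\pi(n-n')}& n-n'\text{ odd},\\[1ex] 0& n-n'\text{ even}.\end{cases}
\end{equation}
The real antisymmetric matrix $\sH$ is orthogonal because $\sP^2=\sP$.

\section{Ingredients for Entanglement Harvesting}\label{sec:ingredients}

\subsection{Preliminaries}

In the continuum we use the model of \cite{LML}. Two qubits $D\in\{A,B\}$ start in their ground states and sit at $0\le y_A<y_B$. Each couples with strength $\lambda$ to the proper time derivative of $\phi$ \cite{JL}. Proper time advances at the rate $N_D=b\cosh y_D$, so a proper gap $\Omega_D$ and proper duration $\sigma_D$ correspond to $\omega_D=N_D\Omega_D$ and $T_D=\sigma_D/N_D$ in the time $\eta$. Both interactions are centred at $\eta_c$, with $\eta_c>T_D/2$. We always impose spacelike separation,
\begin{equation}
d:=y_B-y_A>\bar T:=\tfrac12(T_A+T_B).
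\end{equation}

The switching profile is $\zeta_\nu(x)=\cos^{2\nu}(\pi x)$ for $|x|<1/2$ and zero elsewhere, with an integer $\nu\ge2$. The choice in \cite{LML} is $\nu=2$. We shall need the standard integral
\begin{equation}\label{eq:gamma}
\int\zeta_\nu(x)e^{2\pi\ii qx}\dd x=\frac{4^{-\nu}\,\Gamma(2\nu+1)}{\Gamma(\nu+1+q)\Gamma(\nu+1-q)}.
\end{equation}
Put $f_D(t)=\zeta_\nu(t/T_D)e^{\ii\omega_Dt}$ and $\Phi_D=\int f_D(t)\,\partial_\eta\phi(\eta_c+t,y_D)\dd t$. Up to irrelevant phases, the final state at order $\lambda^2$ is determined by
\begin{equation}
\LL_{ij}=\lambda^2\langle\Phi_i^\dagger\Phi_j\rangle,\qquad \MM=-\lambda^2\langle\Phi_A\Phi_B\rangle .
\end{equation}
As in \cite{LML}, all continuum statements refer to this order.

\subsection{The Two-point Function}

With $z_\pm=\eta\pm y$, differentiating the Wightman function of \cite{Louko,LML} gives
\begin{equation}\label{eq:two}
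\langle\partial_\eta\phi\,\partial_{\eta'}\phi\rangle=-\frac1{16\pi}\sum_\pm\left[\csch^2\frac{z_\pm-z'_\pm-\ii0}{2}+\sech^2\frac{z_\pm+z'_\pm}{2}\right].
\end{equation}
The first term alone is the Minkowski vacuum correlator in a Rindler wedge. A superscript $R$ will denote quantities computed from it, that is, for Rindler detectors with the same $T_D$, $\omega_D$ and $d$. In the Rindler metric $\frac14b^2e^{2y}(-\dd\eta^2+\dd y^2)$, their proper parameters differ from ours by factors $1+e^{-2y_D}$.

Define
\begin{gather}
\kappa(s)=\sech^2\frac s2,\qquad K_s(f,\tilde f)=\frac1{16\pi}\iint f(t)\tilde f(t')\,\kappa(s+t+t')\,\dd t\,\dd t',\qquad s^\pm_{ij}=2\eta_c\pm(y_i+y_j),\\
G(s)=\csch^2\frac{d-s}2+\csch^2\frac{d+s}2=8\sum_{j\ge1}je^{-jd}\cosh js\qquad(|s|<d).\label{eq:G}
\end{gather}
Then \eqref{eq:two} gives
\begin{align}
\LL_{ij}&=\LL^R_{ij}-\lambda^2\sum_\pm K_{s^\pm_{ij}}(\bar f_i,f_j),&
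\MM&=\MM^R+\lambda^2\sum_\pm K_{s^\pm_{AB}}(f_A,f_B),\label{eq:split}\\
\LL^R_{AB}&=-\frac{\lambda^2}{16\pi}\iint\bar f_A(t)f_B(t')G(t-t')\,\dd t\,\dd t',&
\MM^R&=\frac{\lambda^2}{16\pi}\iint f_A(t)f_B(t')G(t-t')\,\dd t\,\dd t'.\label{eq:rind}
\end{align}
With $\hat f(k)=\int f(t)e^{-\ii kt}\dd t$, the Fourier transforms of $\csch^2$ and $\sech^2$ give
\begin{equation}\label{eq:fourier}
\LL^R_{DD}=\lambda^2\!\int\frac{\dd k}{2\pi}\,\frac{k\,|\hat f_D(k)|^2}{e^{2\pi k}-1},\qquad
K_0(f,f)=\int\frac{\dd k}{2\pi}\,\frac{k\,\hat f(k)^2}{4\sinh\pi k}.
\end{equation}
Since $\kappa(s)\le4e^{-|s|}$, we also have
\begin{equation}\label{eq:decay}
|K_s(f_i,f_j)|,\ |K_s(\bar f_i,f_j)|\le\frac{\|f_i\|_1\|f_j\|_1}{4\pi}\,e^{(T_i+T_j)/2-|s|}.
\end{equation}
Thus the Rindler matrix elements are exactly the late-time limits of those in the quench spacetime, and they are approached with error $O(e^{-2\eta_c})$.

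\subsection{Measures of Correlation}

The concurrence and mutual information at order $\lambda^2$ are \cite{Pozas,LML}
\begin{equation}\label{eq:measures}
\CC=\max\{0,\mathcal E\},\quad \mathcal E=2\big(|\MM|-\sqrt{\LL_{AA}\LL_{BB}}\big),\qquad
I=\Tr(\LL\ln\LL)-\sum_D\LL_{DD}\ln\LL_{DD},
\end{equation}
where $\LL$ is the positive semidefinite matrix $(\LL_{ij})$.

\section{Setup of the Calculation}\label{sec:setup}

\subsection{Detectors Identical in Proper Time}\label{sec:proper}

This is the setup of \cite{LML}: $\nu=2$, $\Omega_D=\Omega$ and $\sigma_D=\sigma$. We write $a=\Omega\sigma=\omega_DT_D$ and assume $T_A\le1$, so that $T_B<T_A\le1$.

Angle brackets around functions of $x,x'$ will denote averages over independent variables with density $\frac83\zeta_2$. By \eqref{eq:gamma},
\begin{equation}\label{eq:Z}
Z(a):=\langle e^{\ii ax}\rangle=\prod_{m\ge3}\Big(1-\frac{a^2}{(2\pi m)^2}\Big).
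\end{equation}
Expanding $\ln Z$ shows that $\langle x^2\rangle=\frac1{12}-\frac5{8\pi^2}<0.0201$ and that the fourth cumulant of $x$ is negative.

\subsection{Detectors Identical in Laboratory Time}\label{sec:lab}

Here $\omega_D=\omega$ and $T_D=T$, as is natural for two copies of one device in the analogue system. Both detectors then have the same function $f$, and $\hat f$ is real. We time the interaction so that the right-moving pulse is midway between them:
\begin{equation}\label{eq:mid}
\eta_c=\tfrac12(y_A+y_B).
\end{equation}

\subsection{Quantum Dots on the Lattice}\label{sec:dots}

The lattice version of $y$ is defined by $y_0=0$ and $y_{n+1}-y_n=1/J_{n+1/2}$. It is odd in $n$, and $y_n=\ln n+\text{const}+O(1/n)$ as $n\to\infty$.

Dot $D$ is an initially empty fermionic level $\hat a_D$ at zero energy. It is attached to the sites $(m_D,0)$ and $(m_D+1,0)$, where $0<m_A<m_B$. We put $y_D=y_{m_D}$, $J_D=J_{m_D+1/2}$ and $d=y_B-y_A$. With $\hat c_{n,l}$ the lattice annihilation operators, the interaction is
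\begin{equation}\label{eq:Hint}
\hat H_{\rm int}=\frac{\ii g(\eta)}2\sum_D\sqrt{WJ_D}\;\hat a_D^\dagger\big(\hat c_{m_D,0}+\hat c_{m_D+1,0}\big)+\text{h.c.}
\end{equation}
Let $h(t)=\sqrt{128/(35T)}\,\zeta_2(t/T)$, so that $\|h\|_2=1$ and $\|h'\|_2^2=16\pi^2/(7T^2)$. With $h_c(\eta)=h(\eta-\eta_c)$, we choose
\begin{equation}\label{eq:g}
g=\frac{h_c}{r},\qquad r(\eta)=\Big(T^{-2}+\int_{-\infty}^\eta h_c^2\Big)^{1/2}.
\end{equation}
This switching is supported in $|\eta-\eta_c|\le T/2$. It is a regularised form of the coupling used in quantum optics to absorb a travelling wave packet \cite{CZKM,KM}.

\section{Results}\label{sec:results}

\subsection{Concurrence}

We first show that short interactions sample the local strength of the pulse.

\begin{lemma}\label{lem:local}
In the setup of Section \ref{sec:proper}, let $|a|\le5\pi$. For all real $s$ and $i,j\in\{A,B\}$, each of $\re K_s(f_i,f_j)$ and $\re K_s(\bar f_i,f_j)$ has the form
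\begin{equation}
\frac{9T_iT_j}{64}\,Z(a)^2\,\frac{\kappa(s)}{16\pi}\,(1+\vartheta),\qquad|\vartheta|\le0.95\,T_A^2 .
\end{equation}
In particular, both are positive.
\end{lemma}

\begin{proof}
Take $a\ge0$ without loss of generality, and put $\theta=T_ix+T_jx'$, so that $|\theta|\le1$. We must estimate $\re\langle e^{\ii a(x'\pm x)}\kappa(s+\theta)\rangle$. We have
\begin{equation}
|\kappa'|\le\kappa,\qquad\kappa''=\kappa\big(1-\tfrac32\kappa\big),\qquad\kappa''''=\kappa\big(1-\tfrac{15}2\kappa(1-\kappa)\big),
\end{equation}
so $|\kappa''|,|\kappa''''|\le\kappa$. Hence $\kappa(s+\theta)$ differs from its cubic Taylor polynomial by at most $e\,\kappa(s)\theta^4/24$.

The function $Q(z)=\langle e^{\ii a(x'\pm x)+\ii z\theta}\rangle=Z(\pm a+T_iz)Z(a+T_jz)$ is real for real $z$. Odd powers of $\theta$ therefore contribute nothing to the real part, and
\begin{equation}\label{eq:theta}
|\vartheta|\le\frac{|Q''(0)|}{2Q(0)}+\frac{e\,\langle\theta^4\rangle}{24\,Z(a)^2}.
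\end{equation}
For $0\le a\le5\pi$, the product \eqref{eq:Z} gives
\begin{gather}
|(\ln Z)'|\le\tfrac1\pi\big(1+\tfrac13+\tfrac15+\tfrac17+\tfrac19\big)<0.57,\qquad
0\le-(\ln Z)''\le\sum_{m\ge3}\frac2{(2\pi m-5\pi)^2}=\frac14,\\
Z(a)^{-2}\le Z(5\pi)^{-2}=(945\pi/128)^2<540 .
\end{gather}
In $Q''/Q=[(\ln Q)']^2+(\ln Q)''$ at $z=0$, the first term lies in $[0,1.3\,T_A^2]$ and the second in $[-T_A^2/2,0]$. The first term of \eqref{eq:theta} is thus at most $0.65\,T_A^2$. The fourth cumulant of $\theta$ is negative, so $\langle\theta^4\rangle\le3(0.0402\,T_A^2)^2$, and the second term is at most $0.30\,T_A^4$.
\end{proof}

\begin{theorem}\label{th:gain}
In the setup of Section \ref{sec:proper}, let $|\Omega|\sigma\le5\pi$ and $N_B/N_A\le e^{\pi/5}$. Then, for every $\eta_c$,
\begin{equation}\label{eq:gain}
\mathcal E-\mathcal E^R\ge\frac{9\lambda^2}{32}T_AT_B\,Z(a)^2\big(1-0.95\,T_A^2\big)\left[\mathcal P\Big(\eta_c,\frac{y_A+y_B}2\Big)+\sqrt{\mathcal P(\eta_c,y_A)\mathcal P(\eta_c,y_B)}\right]>0 .
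\end{equation}
Hence $\CC\ge\CC^R$, with strict inequality whenever $\CC>0$.
\end{theorem}

\begin{proof}
Take $a\ge0$. We first show that $\MM^R\ge0$. By \eqref{eq:G} and \eqref{eq:rind},
\begin{equation}\label{eq:series}
\MM^R=\frac{9\lambda^2T_AT_B}{128\pi}\sum_{j\ge1}je^{-jd}\,\re\Big[Z(a+\ii jT_A)\overline{Z(a+\ii jT_B)}\Big].
\end{equation}
For $s>0$, the continuous branch of the argument of \eqref{eq:Z} satisfies
\begin{equation}
s\,\partial_s\arg Z(a+\ii s)=\sum_{m\ge3}\int_{2\pi m-a}^{2\pi m+a}\partial_u\Big(\frac{su}{s^2+u^2}\Big)\dd u .
\end{equation}
Almost every $u>0$ lies in at most five of these intervals. The function $su/(s^2+u^2)$ rises from $0$ to $1/2$ and then falls to $0$. The positive and negative contributions are therefore each at most $5/2$ in size, and $|s\,\partial_s\arg Z|\le5/2$. It follows that each bracket in \eqref{eq:series} has a phase of size at most $\frac52\ln(T_A/T_B)\le\pi/2$. Thus $\MM^R\ge0$.

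Consequently $|\MM|-|\MM^R|\ge\re(\MM-\MM^R)$. By Lemma \ref{lem:local}, the differences $\Delta_D=\LL^R_{DD}-\LL_{DD}$ are positive, and the Cauchy-Schwarz inequality gives
\begin{equation}
\sqrt{\LL^R_{AA}\LL^R_{BB}}\ge\sqrt{\LL_{AA}\LL_{BB}}+\sqrt{\Delta_A\Delta_B}.
\end{equation}
Hence $\mathcal E-\mathcal E^R\ge2\re(\MM-\MM^R)+2\sqrt{\Delta_A\Delta_B}$. Now apply Lemma \ref{lem:local} to \eqref{eq:split}, using $\sum_\pm\kappa(s^\pm_{ij})=16\pi\,\mathcal P(\eta_c,(y_i+y_j)/2)$.
\end{proof}

The concurrence plots of \cite{LML} have $b=\sigma/2$, $\chi_A=2\sigma$ and $3.05\sigma\le\chi_B\le3.5\sigma$. These values give $T_A<0.49$ and $N_B/N_A<1.72<e^{\pi/5}$. Theorem \ref{th:gain} therefore covers all the positions and times in those plots, for gaps up to $5\pi/\sigma\approx15.7/\sigma$.

The correction in \eqref{eq:two} depends on the sum of the null coordinates, whereas the Rindler term depends on their difference. With the timing \eqref{eq:mid}, only the correction survives at large separation. Define
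\begin{equation}\label{eq:F}
F(k)=\frac{k}{4\sinh\pi k}-\frac{k}{e^{2\pi k}-1}=\frac{k\,(e^{\pi k}-2)}{2(e^{2\pi k}-1)} .
\end{equation}
This function is negative for $k<k_0:=(\ln2)/\pi$ and positive for $k>k_0$.

\begin{theorem}\label{th:range}
In the setup of Section \ref{sec:lab}, fix $T$, $\omega$ and $\nu$.
\begin{enumerate}
\item[(a)] For all sufficiently large $d$, $\CC^R=0$. In the quench spacetime, uniformly in $y_A\ge0$,
\begin{equation}\label{eq:Cinf}
\CC=\CC_\infty+O(e^{-d}),\qquad\CC_\infty=\max\Big\{0,\ \frac{\lambda^2}\pi\int F(k)\hat f(k)^2\dd k\Big\}.
\end{equation}
\item[(b)] For $\nu=2$,
\begin{equation}
\CC_\infty\ge\frac{35}{64}\lambda^2T\Big[F(\omega)-\frac{10\pi^3}{21T^2}\Big].
\end{equation}
In particular, $\CC_\infty>0$ for every $\omega>k_0$ once $T$ is large enough.
\item[(c)] For every $T>0$, the choice $\omega=2\pi\nu/T$ gives $\CC_\infty>0$ once $\nu$ is large enough.
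\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{eq:G}--\eqref{eq:fourier}, $\MM^R$ and $\LL^R_{AB}$ are $O(e^{-d})$, while $\LL^R_{AA}=\LL^R_{BB}$ is positive and independent of position. So $\CC^R=0$ at large $d$. Under \eqref{eq:mid} we have $s^-_{AB}=0$, and every other $s^\pm_{ij}$ in \eqref{eq:split} has modulus at least $d$. Then \eqref{eq:decay} gives
\begin{equation}\label{eq:limits}
\MM=\lambda^2K_0(f,f)+O(e^{-d}),\quad\LL_{AB}=-\lambda^2K_0(\bar f,f)+O(e^{-d}),\quad\LL_{DD}=\LL^R_{DD}+O(e^{-d}).
\end{equation}
Inserting \eqref{eq:fourier} proves \eqref{eq:Cinf}.

(b) The function $k/(4\sinh\pi k)$ is the Fourier transform of a positive even function, so its second derivative is at least its value $-\pi/12$ at $k=0$. Also,
\begin{equation}
\frac{k}{e^{2\pi k}-1}=\frac1{2\pi}-\frac k2+\frac1\pi\sum_{j\ge1}\frac{k^2}{k^2+j^2}
\end{equation}
has second derivative at most $\frac2\pi\sum j^{-2}=\pi/3$. Hence $F(k)\ge F(\omega)+F'(\omega)(k-\omega)-\frac{5\pi}{24}(k-\omega)^2$. The measure $\hat f^2\dd k/2\pi$ has mass $35T/128$, mean $\omega$ and variance $16\pi^2/(7T^2)$. Integrating the inequality against it gives the claim.

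(c) Put $p=kT/2\pi$ and $p_0=k_0T/2\pi$, and take $2\nu+1>p_0$. By \eqref{eq:gamma}, $\hat f$ is a positive multiple of
\begin{equation}
B_\nu(p)=\frac{\Gamma(2\nu+1-p_0)}{\Gamma(2\nu+1-p)\,\Gamma(1+p)} .
\end{equation}
For $p<p_0$, the recurrence for $\Gamma$ shows that $|B_\nu(p)|$ is nonincreasing in $\nu$. The integral of $|F|B_\nu^2$ over $k<k_0$ is finite, since $\hat f=O(|k|^{-5})$, and it therefore stays bounded as $\nu\to\infty$. For each $p>p_0$ we have $B_\nu(p)\sim(2\nu)^{p-p_0}/\Gamma(1+p)\to\infty$. By Fatou's lemma the integral of $FB_\nu^2$ over $k>k_0$ tends to $+\infty$. The total is eventually positive.
\end{proof}

As $y_A$ is arbitrary, the effect persists at arbitrarily late times. Note that $d$ is the light travel time in $\eta$, and that Bob's proper duration $N_BT$ grows with $d$. It grows in the same way for the Rindler pair, which nevertheless harvests no entanglement.

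\subsection{Mutual Information}

\begin{theorem}\label{th:info}
(a) In the setup of Section \ref{sec:proper}, if $|\Omega|\sigma\le9/2$, then $I>I^R$ at every time and every spacelike separation.
(b) In the setup of Section \ref{sec:lab}, if $|\omega|T\le\pi/2$, then $I$ has a positive limit as $d\to\infty$, while $I^R\to0$.
\end{theorem}

\begin{proof}
At fixed diagonal entries, increasing $|\LL_{AB}|$ spreads the eigenvalues of $\LL$, so it strictly increases $I$. Also $\partial I/\partial\LL_{DD}=(\ln\LL)_{DD}-\ln\LL_{DD}\le0$, by concavity of the logarithm.

(a) Lemma \ref{lem:local} gives $\LL_{DD}<\LL^R_{DD}$ and $\re(\LL_{AB}-\LL^R_{AB})<0$. It suffices to show that $\LL^R_{AB}$ is real and negative, since then $|\LL_{AB}|>|\LL^R_{AB}|$. As $G$ is even, $-\LL^R_{AB}$ is a positive multiple of
\begin{equation}
S=\big\langle\cos[a(x-x')]\,G(T_Ax-T_Bx')\big\rangle/G(0).
\end{equation}
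The function $G$ is convex with minimum $G(0)$, and $T_Ax-T_Bx'$ is a convex combination of $2\bar Tx$ and $-2\bar Tx'$. Writing $G=G(0)+[G-G(0)]$, we obtain
\begin{equation}
S\ge Z(a)^2+1-\langle G(2\bar Tx)\rangle/G(0).
\end{equation}
The addition formulas give
\begin{equation}
\frac{G(s)}{G(0)}=\frac{1+q\cosh d}{(1-q)^2},\qquad q=\frac{\cosh s-1}{\cosh d-1}.
\end{equation}
Both $q$ and $q\cosh d$ decrease with $d$. Since $d>\bar T$ and $\bar T\le1$, at $s=2\bar Tx$ they are at most $4x^2$ and $4x^2\cosh1$ respectively. Using $1-4x^2\ge\cos\pi x$,
\begin{equation}
\frac{\langle G(2\bar Tx)\rangle}{G(0)}\le\frac83\int_{-1/2}^{1/2}(1+4x^2\cosh1)\cos^2\pi x\,\dd x=\frac43\Big[1+\Big(\frac13-\frac2{\pi^2}\Big)\cosh1\Big]<1.61 .
\end{equation}
Finally, $Z(a)\ge1-a^2\langle x^2\rangle/2$ gives $Z(a)^2>0.63$ for $|a|\le9/2$. So $S>0$.

(b) Use \eqref{eq:limits} and $\LL^R_{AB}\to0$. The integrand of $\re K_0(\bar f,f)$ is positive, because $|\omega(t-t')|<\pi/2$ inside the support.
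\end{proof}

The range in part (a) includes the maximum of the mutual information found in \cite{LML} near $\Omega\sigma=4$.

\subsection{A Bell Pair from the Lattice}

From now on $C$ and $c$ denote positive constants that depend only on $b$ and $W$. The same holds for the constants implied by $O(\cdot)$.

\begin{theorem}\label{th:lattice}
In the setup of Section \ref{sec:dots}, let $b\ge0$, $T\ge1$, $m_A\ge T^3$ and $d\ge2T$. Let $\rho_{AB}$ be the exact state of the dots after the interaction.
\begin{enumerate}
\item[(a)] If $\eta_c=(y_A+y_B)/2$, then
\begin{equation}
\langle\mathrm{Bell}|\rho_{AB}|\mathrm{Bell}\rangle\ge1-\frac C{T^2},\qquad|\mathrm{Bell}\rangle=\frac{\hat a_A^\dagger-\ii\hat a_B^\dagger}{\sqrt2}\,|0\rangle .
\end{equation}
The concurrence in the occupation basis is therefore at least $1-2C/T^2$.
\item[(b)] If $\eta_c\ge y_B+T$, then $\rho_{AB}$ is within $C/T$ of the maximally mixed state in trace norm.
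\item[(c)] Between any two times during the interaction, the amplitude for a particle to pass from one dot to the other is at most $\exp(1-0.8\,m_AT)$ in modulus.
\end{enumerate}
\end{theorem}

The Hamiltonian is quadratic, so the evolution is determined by the one-particle propagator $U$ from $\eta=0$ to $\eta=\eta_c+T/2$. Let $e_D$ be the one-particle state on dot $D$, and extend $\sP$ by zero on the dots. The final occupation of a normalised mode $e$ is $\|\sP U^{-1}e\|^2$. The following lemma identifies the mode that each dot absorbs. It is proved in Appendix \ref{app}, together with part (c).

\begin{lemma}\label{lem:capture}
Under the hypotheses of Theorem \ref{th:lattice}, for any $\eta_c\ge T/2$,
\begin{equation}
\|U^{-1}e_D-\xi_D\|\le C/T,\qquad(\xi_D)_n=w_n\,h(y_n+\eta_c-y_D).
\end{equation}
Here $\xi_D$ lies in the chain sector, and $w_n=w_{-n}>0$ depends only on $n$ and $b$, with $w_n^2=|n|^{-1}+O(n^{-2})$.
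\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:lattice}(a) and (b)]
By enlarging $C$ we may assume that $T$ is large. In both cases each $\xi_D$ is supported where $|y_n|\ge T/2$, so that $|n|\ge ce^{T/2}$, and its support has length $T+O(1)$ in $\ln|n|$. We use $\|h\|_\infty+\|h'\|_\infty\le CT^{-1/2}$ to replace sums by integrals. This gives, first, $\|\xi_D\|^2=1+O(e^{-T/2})$.

(a) Here $(\xi_A)_{-n}=(\xi_B)_n=w_nh(y_n-d/2)=:\xi_n$, supported at $n>0$. By \eqref{eq:P},
\begin{equation}\label{eq:hilbert}
\langle\xi_B,\sH\xi_A\rangle=\frac2\pi\sum_{n+n'\ \rm odd}\frac{\xi_n\xi_{n'}}{n+n'}=\iint\frac{h(y)h(y')\,\dd y\,\dd y'}{2\pi\cosh\frac{y-y'}2}+O(e^{-T/2}).
\end{equation}
To obtain the second equality, insert the asymptotic forms of $w_n$ and $y_n$ and divide the sum into $2\times2$ cells, each of which contains two terms. The error per cell is at most $Ce^{-T/2}T^{-1}/[(n+n')\sqrt{nn'}]$, and these errors sum to $O(e^{-T/2})$. The integral is then written in logarithmic variables. It equals
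\begin{equation}
\int\frac{\dd k}{2\pi}\,\frac{|\hat h(k)|^2}{\cosh\pi k}\ge1-\frac{\pi^2}2\|h'\|_2^2=1-\frac{8\pi^4}{7T^2}.
\end{equation}
This is the classical near-saturation of Hilbert's inequality by sequences close to $n^{-1/2}$ \cite{HLP}.

Since $\sH$ is orthogonal, it follows that $\|\xi_B-\sH\xi_A\|\le C/T$. Put $e_\pm=(e_A\mp\ii e_B)/\sqrt2$. Lemma \ref{lem:capture} and \eqref{eq:P} give
\begin{equation}
U^{-1}e_+=\sqrt2\,\sP\xi_A+O(1/T),\qquad U^{-1}e_-=\sqrt2\,(1-\sP)\xi_A+O(1/T).
\end{equation}
The probability that $e_+$ ends empty is thus $\|(1-\sP)U^{-1}e_+\|^2=O(T^{-2})$. The probability that $e_-$ ends filled is $\|\sP U^{-1}e_-\|^2=O(T^{-2})$. The two occupation numbers commute, and $|\mathrm{Bell}\rangle$ is the state with $e_+$ filled and $e_-$ empty. This proves the fidelity bound. The concurrence of a two-qubit state is at least twice its fidelity with a Bell state, minus one.

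(b) Now both packets lie at $n<0$. If $n$ is in the support of $\xi_B$ and $n'$ in that of $\xi_A$, then $|n'/n|\ge ce^{d-T}\ge ce^T$, so $|\sH_{nn'}|\le Ce^{-T/2}|nn'|^{-1/2}$. Since $\sum_n|(\xi_D)_n||n|^{-1/2}\le C\sqrt T$, we get $\langle\xi_B,\sH\xi_A\rangle=O(Te^{-T/2})$. Also $\langle\xi_D,\sH\xi_D\rangle=0$, because $\xi_D$ is real. By Lemma \ref{lem:capture}, $\langle\hat a_i^\dagger\hat a_j\rangle=\frac12\delta_{ij}+O(1/T)$. The state is Gaussian with no anomalous correlations, so Wick's theorem gives the claim.
\end{proof}

Part (c) shows that signalling between the dots is negligible. Lemma \ref{lem:capture} shows where their entanglement comes from: they absorb two disjointly supported modes of the Fermi sea that existed before the quench.

\section{Conclusions}\label{sec:conclusions}

We have proved that the quench pulse enhances harvesting, and found that the size of the effect depends strongly on where the detectors are placed. For two detectors close together, it is the small correction seen in \cite{LML}. For two detectors on either side of the pulse, it can supply all of the harvested entanglement, in an amount that does not decay with separation. On the lattice, this arrangement yields a state arbitrarily close to a Bell pair. Comparing the two timings in Theorem \ref{th:lattice} gives a test that needs no separate Rindler reference system.

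The results have limits. The continuum theorems hold at leading order in $\lambda$. Theorems \ref{th:gain} and \ref{th:info}(a) do not cover all the gaps plotted in \cite{LML}. Theorem \ref{th:lattice} assumes free fermions at zero temperature on an infinite cylinder of fixed width, and we have not evaluated its constant. High fidelity is expensive, since $m_B/m_A$ is at least of order $e^{2T}$. As for any single shared fermion, using the resulting mode entanglement requires a second copy or a shared reference, because of parity superselection. Finding the smallest lattice on which the effect is visible is a natural next step towards the experiment of \cite{RL,Kosior}.

\appendix

\section{About the Lattice Dynamics}\label{app}

Let $v_D=\frac12\sqrt{WJ_D}\,(e_{m_D,0}+e_{m_D+1,0})$, where $e_{n,l}$ are the site vectors. By \eqref{eq:Hint}, a one-particle state with lattice part $\psi$ and dot amplitudes $\alpha_D$ obeys
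\begin{equation}\label{eq:eom}
\dot\psi=\sA\psi-g\sum_D\alpha_Dv_D,\qquad\dot\alpha_D=g\,\langle v_D,\psi\rangle .
\end{equation}
We prove Lemma \ref{lem:capture} by constructing an approximate solution. By unitarity and Duhamel's formula, its error is at most the time integral of the norm of its residual in \eqref{eq:eom}. We write $[n]=1+|n|$ and use
\begin{equation}
\|h^{(j)}\|_1\le CT^{1/2-j},\qquad\|h^{(j)}\|_\infty\le CT^{-1/2-j}\qquad(0\le j\le3).
\end{equation}

\subsection{Propagation through the Would-be Horizon}

We begin in the chain sector, without dots. Define
\begin{equation}
w_n=\frac1{\sqrt2}\left|\frac{\Gamma(z_n)}{\Gamma(z_n+\frac12)}\right|,\qquad z_n=\frac{|n|+\frac12+\ii b}2 .
\end{equation}
The recurrence for $\Gamma$ gives $J_{n+1/2}w_nw_{n+1}=1$ for all $n$, and Stirling's formula gives $w_n^2=|n|^{-1}+O(n^{-2})$. Hence
\begin{equation}
\epsilon_n:=w_n^2-\tfrac12(y_{n+1}-y_{n-1})=O([n]^{-2}).
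\end{equation}
For $\psi_n=w_n\varphi_n$ we have
\begin{equation}
(\dot\psi-\sA\psi)_n=w_n^{-1}(\mathcal D\varphi)_n,\qquad(\mathcal D\varphi)_n=w_n^2\dot\varphi_n+\tfrac12(\varphi_{n+1}-\varphi_{n-1}).
\end{equation}
For any profile $u$,
\begin{equation}\label{eq:basic}
\mathcal D[u(\eta-y_n)]=\epsilon_nu'(\eta-y_n)+\frac12\int_{y_{n-1}}^{y_{n+1}}\big[u'(\eta-y_n)-u'(\eta-y)\big]\dd y ,
\end{equation}
and the last term has $L^1(\dd\eta)$ norm at most $C[n]^{-2}\|u''\|_1$. The left-moving wave $(-1)^nu(\eta+y_n)$ satisfies the same identity, with arguments $\eta+y_n$ and $\eta+y$ and an overall factor $(-1)^n$.

To cancel the first term of \eqref{eq:basic}, put $\varrho_n=2\sum_{j\ge0}\epsilon_{n+1+2j}$, so that $\frac12(\varrho_{n+1}-\varrho_{n-1})=-\epsilon_n$. As $n\to-\infty$, $\varrho_n$ converges on each sublattice. So there are constants $\gamma_0,\gamma_1$ with
\begin{equation}
\varrho_n=\big(\gamma_0+(-1)^n\gamma_1\big)1_{n<0}+\tilde\varrho_n,\qquad\tilde\varrho_n=O([n]^{-1}).
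\end{equation}
Our trial wave is $\psi_n(\eta)=w_n[h(\eta-y_n)+\varphi^{(1)}_n]$, where
\begin{equation}
\varphi^{(1)}_n=(\tilde\varrho_n+\gamma_01_{n<0})\,h'(\eta-y_n)+\gamma_1(-1)^n1_{n<0}\,h'(\eta+y_n).
\end{equation}
The last term is a weak reflected wave.

We claim that $\mathcal D\varphi^{(1)}=-\epsilon_nh'(\eta-y_n)$, up to terms of $L^1(\dd\eta)$ norm $O([n]^{-2}T^{-3/2})$. For $|n|\le1$, the time derivative and the replacement of every argument by $\eta-y_n$ each cost $O(\|h''\|_1)$. What remains is $\frac12(\varrho_{n+1}-\varrho_{n-1})h'(\eta-y_n)$, as required. For $|n|\ge2$, the $\gamma_0$ and $\gamma_1$ terms are within the allowed error, by \eqref{eq:basic} with $u=h'$. In the $\tilde\varrho$ term, the time derivative and the shifts of argument cost $O([n]^{-2}\|h''\|_1)$. What remains is $\frac12(\tilde\varrho_{n+1}-\tilde\varrho_{n-1})h'(\eta-y_n)=-\epsilon_nh'(\eta-y_n)$. This proves the claim.

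Adding \eqref{eq:basic} with $u=h$, and bounding the $\ell^2$ norm by the $\ell^1$ norm, we obtain
\begin{equation}\label{eq:free}
\int\|\dot\psi-\sA\psi\|\,\dd\eta\le CT^{-3/2}\sum_n[n]^{-3/2}\le CT^{-3/2}.
\end{equation}
The sum of $w_n^2$ over any $y$-interval of length $T$ is at most $CT$. The correction is therefore small at all times:
\begin{equation}\label{eq:small}
\|w\varphi^{(1)}\|\le C\sqrt T\,\|h'\|_\infty\le C/T .
\end{equation}

\subsection{The Transverse Modes}

Fix $D$ and write $m=m_D$. Split $v_D=v^0+v^\perp$, where $v^0=\frac12\sqrt{J_D}\,(e_m+e_{m+1})$ is the part in the chain sector.

The longitudinal and transverse parts of $\sA_0$ anticommute, so $-\sA_0^2$ has the symbol $\sin^2k+\sin^2k_\perp$. Since $W$ is odd, $\sin k_\perp\ne0$ outside the chain sector. There $\sA_0$ has a bounded, real, antisymmetric inverse, whose kernel decays exponentially by analyticity in $k$. Thus $\beta_D=J_D^{-1}\sA_0^{-1}v^\perp$ satisfies
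\begin{equation}\label{eq:dress}
|(\beta_D)_{n,l}|\le Cm^{-1/2}e^{-c|n-m|},\qquad\langle v_D,\beta_D\rangle=0,\qquad\|\sA\beta_D-v^\perp\|\le Cm^{-1/2}.
\end{equation}
The second relation follows from antisymmetry. The third follows from $\sA\beta_D-v^\perp=(\sA-J_D\sA_0)\beta_D$ and $|J_x-J_{x'}|\le|x-x'|$. For $W=1$ we set $\beta_D=0$.

\subsection{Proof of Lemma \ref{lem:capture}}

Let $\psi^D(\eta)=\psi(\eta-\eta_c+y_D)$, and let $\Pi$ project onto $n\le m$. Consider
\begin{equation}
\Psi(\eta)=\Pi\psi^D(\eta)+h_c(\eta)\beta_D+r(\eta)e_D .
\end{equation}
By \eqref{eq:g}, $gr=h_c$ and $\dot r=gh_c/2$. The lattice part of the residual of $\Psi$ is
\begin{equation}\label{eq:res}
\Pi(\dot\psi^D-\sA\psi^D)+\big([\Pi,\sA]\psi^D+h_cv^0\big)+\big(\dot h_c\beta_D+h_c(v^\perp-\sA\beta_D)\big).
\end{equation}
The first term is controlled by \eqref{eq:free}. For the second,
\begin{equation}
[\Pi,\sA]\psi^D=-\tfrac12J_D\big(\psi^D_{m+1}e_m+\psi^D_me_{m+1}\big).
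\end{equation}
The quantities $\sqrt{J_D}\,w_m-1$, $\sqrt{J_D}\,w_{m+1}-1$, $\tilde\varrho_m$, $\tilde\varrho_{m+1}$ and $y_{m+1}-y_m$ are all $O(1/m)$. So both $\sqrt{J_D}\,\psi^D_m$ and $\sqrt{J_D}\,\psi^D_{m+1}$ differ from $h_c$ by $O(\sqrt T/m)$ in $L^1(\dd\eta)$. The second term of \eqref{eq:res} therefore has integrated norm $O(\sqrt{T/m})$. By \eqref{eq:dress}, so does the third.

On dot $D$ the residual is $\frac12g\,(h_c-\sqrt{J_D}\,\psi^D_m)$. Since $\|g\|_\infty\le C\sqrt T$, its $L^1$ norm is $O(T/m)$.

On the other dot, $D'$, the residual is $-g\langle v_{D'},\Pi\psi^D\rangle-gh_c\langle v_{D'},\beta_D\rangle$. Its first term vanishes. For $D=A$ this is due to $\Pi$. For $D=B$, the argument of $h$ and $h'$ at Alice's two sites is at least $d-1-T/2\ge T/2$ whenever $g\ne0$. For the second term, $d\le(m_B-m_A)/m_A$ implies $m_B\ge3m_A$, and then \eqref{eq:dress} gives $|\langle v_{D'},\beta_D\rangle|\le C/m_B$. Also $\int gh_c=2\int\dot r\le2$.

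Since $m\ge T^3$, the total integrated residual is $O(1/T)$.

It remains to evaluate $\Psi$ at the endpoints. At $\eta=0$ we have $h_c=0$ and $r=1/T$. The leading part of $\psi^D$ is then $\xi_D$, which is supported at $n\le m$. So \eqref{eq:small} gives $\Psi(0)=\xi_D+O(1/T)$. At $\eta=\eta_c+T/2$ we have $h_c=0$ and $r=(1+T^{-2})^{1/2}$, and the leading part of $\psi^D$ vanishes at $n\le m$. So there $\Psi=e_D+O(1/T)$. Hence $\|U\xi_D-e_D\|\le C/T$, which proves the lemma.

\subsection{Proof of Theorem \ref{th:lattice}(c)}

We use exponential weights, following Combes and Thomas \cite{CT}. Let $Y$ multiply each site by $y_n$ clipped to the interval $[y_{m_A+1},y_{m_B}]$. The two sites attached to a dot have the same value of $Y$, and we assign that value to the dot as well.

Put $\mu=m_A$. Conjugating the generator of \eqref{eq:eom} by $e^{\pm\mu Y}$ changes only the longitudinal links between the dots, and on these $J\ge\mu$. The symmetric part of the conjugated generator has entries of size $\frac12J\sinh(\mu/J)\le\frac12\mu\sinh1$, with at most two in each row. Its norm is therefore at most $\mu\sinh1$, and the conjugated propagator over a time at most $T$ has norm at most $e^{\mu T\sinh1}$.

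The values of $Y$ on the dots differ by $d-1/J_A$. The amplitude between them is thus at most
\begin{equation}
\exp\big[-\mu(d-1/J_A-T\sinh1)\big]\le\exp(1-0.8\,m_AT),
\end{equation}
where we used $d\ge2T$, $\mu\le J_A$ and $2-\sinh1>0.8$.

\end{document}
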